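\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ren}{\mathrm{ren}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Absolute continuity of the spectrum and existence of a ground state
for the massless Nelson model without a binding assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Nelson model of $N$ non-relativistic fermions and a massless
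scalar field. In the Fock representation, we prove that the spectrum of the
infrared singular Hamiltonian is purely absolutely continuous. This holds for
every nonzero coupling constant, with or without ultraviolet cutoff, and needs
no binding condition. For atoms and molecules with ultraviolet cutoff we also
prove that the binding condition holds at every coupling if $N<Z+1$, and for an
explicit range of negative ions. These systems therefore have a ground state
in Arai's coherent representation.
\end{abstract}

\section{Introduction}

A charge coupled to a massless field carries a cloud of soft bosons. If the
cloud contains infinitely many of them, one expects the system to have no
stationary state in Fock space, and one looks for its ground state in another
representation of the canonical commutation relations (CCR).

Atoms in the standard model of non-relativistic QED are free of this
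difficulty. Griesemer, Lieb and Loss \cite{GLL,Gr} showed that they have a
ground state whenever the \emph{binding condition}
\[
E_N<E_n+E^0_{N-n}\qquad\text{for all }0\le n<N \tag{B}
\]
holds. Here $E_n$ is the lowest energy of $n$ particles, $E^0_n$ is the same
quantity without the external potential, and $E_0=0$. Lieb and Loss \cite{LL}
then verified (B) for all couplings when $N<Z+1$, which extends Zhislin's
theorem \cite{Zh}.

The difficulty does occur in the \emph{Nelson model} \cite{Ne}, whose
Hamiltonian is
\begin{equation}\label{H}
H_N=K_N+\dG(\om)+\la\Phi(v_X),\qquad \om(k)=|k|,\qquad
v_X(k)=\frac{\rho(k)}{\om(k)^{1/2}}\sum_{j=1}^N e^{-ik\cdot x_j}.
\end{equation}
Here $X=(x_1,\dots,x_N)\in\R^{3N}$ and $K_N=-\frac12\Delta_X+\cV(X)$. For
confined particles, $H_N$ has no ground state \cite{LMS,DG2}, but the
Hamiltonian $H_N^\ren$ obtained in a suitable coherent representation has one
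\cite{Ar}. Hirokawa \cite{Hi} and Sasaki \cite{Sa} treated one particle in a
decaying potential. Panati \cite{Pa} proved both statements for $N$ fermions
under the assumption (B), which she verified for $N=1$ and for small $\la$.

For one particle, Hiroshima and Matte \cite{HM} removed the ultraviolet cutoff
from both statements and the binding condition from the first. Ground states
at fixed total momentum are excluded in \cite{DH}, and the non-Fock
Hamiltonian is constructed by wave function renormalization in \cite{FHV}.
Hiroshima and Sasaki \cite{HS} verified a binding condition for
distinguishable particles in a scaling regime. These non-existence theorems
concern the bottom of the spectrum, and the existence theorems for $N$
fermions leave (B) open at general coupling. We improve both of Panati's
theorems in these two respects.

For the first result we use the following hypotheses.
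\begin{description}
\item[(V)] $\cV=\cV_+-\cV_-$ is symmetric in the particles, $\cV_\pm\ge0$,
$\cV_+\in L^1_{\rm loc}$, and $\cV_-$ is form bounded with respect to
$-\frac12\Delta$ with relative bound less than $1$.
\item[(UV)] Either (a) $(\om^{-1/2}+\om^{-1})\rho\in L^2(\R^3)$, or (b)
$\rho\equiv1$, $\cV$ is Kato decomposable, and $H_N$ is the ultraviolet
renormalized operator recalled in subsection \ref{ss:model}.
\item[(IR)] $|\rho(k)|\ge\eta(|k|)$ for $0<|k|\le k_0$, where
$\eta:(0,k_0]\to(0,\infty)$ is bounded, $s^{-1/4}\eta(s)$ is nonincreasing, and
$\int_0^{k_0}\eta(s)^2\,ds/s=\infty$.
\end{description}
For $\rho\in C_0^\infty$, (IR) is equivalent to $\rho(0)\ne0$. This condition
and $\la\neq0$ are implicit in \cite[Theorem 1.1]{Pa}.

For the second result we take the potentials and form factors of \cite{Pa}.
\begin{description}
\item[(I)] $\cV(X)=\sum_jV(x_j)+\sum_{i<j}U(x_i-x_j)$ with $V,U$ real and $U$
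even. Each of $V,U$ is $\Delta$-bounded with relative bound zero, and is the
sum of a compactly supported function and a continuous function which is
$O(|x|^{-\eps})$ at infinity for some $\eps>0$. Moreover
$\rho\in C_0^\infty(\R^3)$ and $\rho(-k)=\overline{\rho(k)}$.
\end{description}

Our results are the following.

\begin{theorem}\label{thm1}
Assume (V), (UV), (IR) and $\la\ne0$. Then the spectrum of $H_N$ is purely
absolutely continuous. In particular, $H_N$ has no eigenvalue.
\end{theorem}

\begin{theorem}\label{thm2}
Assume (I), and suppose that for some $Z>0$
\[
\limsup_{|x|\to\infty}|x|V(x)\le -Z,\qquad \limsup_{|x|\to\infty}|x|U(x)\le1 .
\]
Let $\la\in\R$ and $\kappa:=2\pi^2\la^2|\rho(0)|^2$. If
\begin{equation}\label{Zcond}
Z>(N-1)(1-\kappa),
\end{equation}
then (B) holds and $H_N^\ren$ has a ground state.
\end{theorem}

Theorem \ref{thm2} applies to atoms and to molecules with fixed nuclei of total
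charge $Z$. It covers $N<Z+1$ for every $\la$, the negative ion $N=Z+1$ as soon
as $\kappa>0$, and every $N$ when $\kappa\ge1$. It does keep the ultraviolet
cutoff.

Hypothesis (IR) is slightly stronger than the condition
$\int_{|k|\le1}|\rho|^2\om^{-3}dk=\infty$ used for the ground state in
\cite{HM}, but it gives the correct threshold. If
$|\rho(k)|=|\ln|k||^{-\alpha}$ near $0$, then (IR) holds for $\alpha\le1/2$,
whereas for $\alpha>1/2$ a confined particle has a ground state in Fock space
\cite{Ge,HM}.

The proof of Theorem \ref{thm1} rests on a sign. All the particles have the
same charge, and the retarded propagator of the wave equation in $\R^3$ is
positive. As a result there are field operators whose bounded increasing
functions increase in time, whatever the motion of the particles. This gives
asymptotic fields at all energies. It replaces the localization estimates of
\cite{Pa}, as well as the restriction to subluminal velocities under which
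asymptotic fields of non-relativistic particles are usually constructed
\cite{FGS}. We show that a vector with singular spectral measure is a vacuum
for these asymptotic fields. At time zero, any vector of Fock space is nearly
a vacuum for very soft modes. The two facts are incompatible, because the
fields increase by a definite amount in between.

Several ingredients are borrowed. That bound states are asymptotic vacua is
classical, and the infrared structure of the asymptotic fields of confined
systems was analysed by Derezi\'nski and G\'erard \cite{DG2}. Excluding
eigenvectors through a scaling limit of the field goes back to Buchholz
\cite{Bu}. Deriving smoothness from a bounded monotone observable is the
method of Putnam and Kato \cite{Ka}. The proof of Theorem \ref{thm2} follows
the plan of Lieb and Loss \cite{LL}, namely an induction on $N$ and a trial
state made of two distant clusters. Here, however, the boson clouds interact
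at the same order $1/R$ as the Coulomb forces, so they cannot simply be cut
off. We extract this interaction by a coherent shift, which produces $\kappa$,
and we localize only the remainder.

Section \ref{s:def} fixes the setting. Section \ref{s:bind} collects what we
need about the binding condition, and section \ref{s:prop} contains the
propagation estimates. Theorems \ref{thm1} and \ref{thm2} are proved in
sections \ref{s:1} and \ref{s:2}. The appendix contains a lemma on time
averages.

\section{Definitions and basic constructions}\label{s:def}

\subsection{Notation}
Scalar products are antilinear in the first argument, and
$\hat f(k)=\int e^{-ik\cdot x}f(x)\,dx$. Inequalities between semibounded
operators are meant in the sense of forms. We omit tensor products with the
identity. We write $O(R^{-\infty})$ for a quantity which is $O(R^{-p})$ for
every $p$.

\subsection{Fock space and coherent shifts}
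Let $\h=L^2(\R^3,dk)$ and let $\Gamma(\h)$ be the bosonic Fock space. We set
\[
a(h)=\int\overline{h(k)}\,a(k)\,dk,\qquad
\Phi(h)=2^{-1/2}\big(a^*(h)+a(h)\big).
\]
The following facts are standard; see for instance \cite{DG1}. For a function
$b\ge0$ one has $(\psi,\dG(b)\psi)=\int b(k)\|a(k)\psi\|^2dk$. If $h$ vanishes
outside a set $S$, then
\begin{equation}\label{abound}
\|a(h)\psi\|\le\|\om^{-1/2}h\|\,\|\dG(\om\one_S)^{1/2}\psi\|,\qquad
\|a^*(h)\psi\|^2=\|a(h)\psi\|^2+\|h\|^2\|\psi\|^2,
\end{equation}
and for $\alpha>0$
\begin{equation}\label{square}
\alpha\,\dG(\om\one_S)+\Phi(h)\ge-\tfrac1{2\alpha}\|\om^{-1/2}h\|^2 .
\end{equation}
The Weyl operators satisfy
\begin{equation}\label{weyl}
e^{-i\Phi(h)}\Phi(g)e^{i\Phi(h)}=\Phi(g)+\Im(h,g),\qquad
e^{-i\Phi(h)}a(g)e^{i\Phi(h)}=a(g)+\tfrac{i}{\sqrt2}(g,h).
\end{equation}
If $(1+\om)g\in\h$, the \emph{coherent shift} $T_g=e^{i\Phi(ig)}$ preserves the
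form domain of $\dG(\om)$, and
\begin{equation}\label{shift}
T_g^*\big(\dG(\om)+\Phi(h)\big)T_g
=\dG(\om)+\Phi(h-\om g)+\tfrac12(g,\om g)-\Re(g,h).
\end{equation}
We use the identification $\Gamma(\h_1\oplus\h_2)=\Gamma(\h_1)\otimes\Gamma(\h_2)$.
In the vacuum, $\Phi(h)$ has the centred Gaussian distribution $\gamma_h$ of
variance $\|h\|^2/2$.

\subsection{The Nelson model}\label{ss:model}
The Hilbert space is $\cH=\cK\otimes\Gamma(\h)$ with $\cK=\bigwedge^NL^2(\R^3)$.
(The statistics play no role in Theorem \ref{thm1}.) The operator $K_N$ is
defined as a form sum. In case (a) of (UV), the bounds \eqref{abound} and the
Kato--Rellich theorem show that \eqref{H} is semibounded and self-adjoint on
the domain of $H_{\rm free}=K_N+\dG(\om)$.

In case (b), let $H^{(\ell)}$ be the operator \eqref{H} with
$\rho=\one_{\{|k|\le\ell\}}$, plus Nelson's counterterm, which is a constant.
Matte and M{\o}ller \cite[Sections 2 and 5]{MM} proved that, for every $N$ and
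every Kato decomposable $\cV$, the semigroups $e^{-tH^{(\ell)}}$ converge in
norm to the semigroup of a semibounded self-adjoint operator. The restriction
of this operator to $\cH$ is $H_N$.

In both cases, after adding a constant, $H=H_N$ has the following property. In
case (a) one takes a constant sequence.
\begin{description}
\item[(A)] $H$ is the strong resolvent limit of operators $H^{(\ell)}\ge0$. Up
to an additive constant, each $H^{(\ell)}$ is a Hamiltonian of type (a) whose
form factor equals $\rho$ on $\{|k|\le k_0\}$.
\end{description}

\subsection{The Nelson model in a coherent representation}
Assume (I) and put $w(x)=\int e^{ik\cdot x}|\rho(k)|^2\om(k)^{-2}dk$. This real
even function is the convolution of $2\pi^2/|x|$ with a Schwartz function of
integral $|\rho(0)|^2$. Therefore
\begin{equation}\label{wasym}
\la^2|x|\,w(x)\to\kappa\qquad\text{as }|x|\to\infty .
\end{equation}
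For a fixed configuration $Y=(y_1,\dots,y_N)$ define
\[
W_Y(X)=-\la^2\sum_{i,j}w(x_i-y_j)+\frac{\la^2}2\sum_{i,j}w(y_i-y_j).
\]
A formal application of \eqref{shift} with $g=\la\om^{-1}v_Y$ turns $H_N$ into
$K_N+W_Y+\dG(\om)+\la\Phi(v_X-v_Y)$. The choice $Y=0$ defines the Hamiltonian
of \cite{Ar,Pa}:
\[
H_N^\ren=K_N+W_0+\dG(\om)+\la\Phi(v_X-v_0).
\]

\section{Binding condition}\label{s:bind}

In this section we assume (I). We write $H_n^0$ for $H_n$ with $V$ removed, so
that $E_n=\inf\sigma(H_n)$ and $E_n^0=\inf\sigma(H_n^0)$. Let $\Sigma_{n,L}$ be
the infimum of $(\psi,H_n\psi)$ over normalized $\psi\in D(H_n)$ which vanish
for $|X|<L$. We use two results of Panati.

\begin{theorem}[{\cite[Proposition 4.2 and Theorem 1.2]{Pa}}]\label{panati}
Assume (I). Then
\begin{enumerate}
\item[(i)] $\lim_{L\to\infty}\Sigma_{n,L}=\min_{0\le n'<n}(E_{n'}+E^0_{n-n'})$;
\item[(ii)] if (B) holds for $n$ particles, then $H_n^\ren$ has a ground state.
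\end{enumerate}
\end{theorem}

For $L\ge1$ and $Y\in\R^{3n}$ we consider, as in \cite{LL}, the symmetric domain
\[
\Omega_Y=\{X\in\R^{3n}:\ \max\nolimits_j|x_j-y_{\pi(j)}|<L
\text{ for some permutation }\pi\}.
\]
Let $E_n(Y)$ and $E_n^0(Y)$ be the lowest energies of $H_n$ and $H_n^0$ with
Dirichlet conditions on $\Omega_Y$. Clearly $E_n\le E_n(Y)$, and $E_n^0(Y)$ is
unchanged when all the $y_j$ are translated by the same vector. Part (i) of
the next lemma is the particle localization of \cite{LL}.

\begin{lemma}\label{loc}
(i) For each $L\ge1$ there is a $Y$ with $E_n^0(Y)\le E_n^0+CL^{-2}$.

(ii) If (B) holds for $n$ particles, then $E_n(0)\le E_n+CL^{-2}$ for large $L$.
\end{lemma}

\begin{proof}
(i) Let $q$ be the form of $H_n^0$, and choose a normalized $\psi$ with
$q(\psi)\le E_n^0+L^{-2}$. Take a real symmetric $g\in C_0^\infty(\Omega_0)$ with
$\int g^2=1$ and $\int|\nabla g|^2\le CL^{-2}$. Put
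\[
G_Y(X)=\Big(\frac1{n!}\sum_\pi g(X-\pi Y)^2\Big)^{1/2}.
\]
This function is symmetric in $X$, Lipschitz, and compactly supported in
$\Omega_Y$. It satisfies $\int G_Y(X)^2dY=1$, and by the Cauchy--Schwarz
inequality $\int|\nabla_XG_Y(X)|^2dY\le\int|\nabla g|^2$. The IMS formula gives
\[
\int q(G_Y\psi)\,dY\le q(\psi)+CL^{-2}
\le(E_n^0+C'L^{-2})\int\|G_Y\psi\|^2dY,
\]
and the claim follows.

(ii) Take smooth radial functions with $j_1^2+j_2^2=1$ and
$|\nabla j_i|\le C/L$, such that $j_1$ is supported in $\{|X|<L\}$ and $j_2=0$
for $|X|<L/2$. The IMS formula gives
$\min\{E_n(0),\Sigma_{n,L/2}\}\le E_n+CL^{-2}$. By Theorem \ref{panati}(i) and
(B), $\Sigma_{n,L/2}$ exceeds the right side when $L$ is large.
\end{proof}

\section{Propagation estimates}\label{s:prop}

In this section and the next we assume the hypotheses of Theorem \ref{thm1},
and we normalize $H=H_N$ so that (A) holds. We write $\psi_t=e^{-itH}\psi$. We
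say that $\psi$ has \emph{bounded energy} if $\psi=\one_{[0,M]}(H)\psi$ for
some $M$. Set
\[
\om_0=\om\one_{\{|k|\le k_0\}},\qquad
\h_0=\{h\in\h:\ h=0\text{ for }|k|>k_0,\ \ \om^{-1/2}h\in\h\}.
\]
For $h\in\h_0$ we define
\[
h_t=e^{-it\om}h,\qquad \Phi_t=e^{itH}\Phi(h_t)e^{-itH},\qquad
\theta_h(t,X)=\la\Im(h_t,v_X).
\]
We denote by $\theta_h(t)$ the multiplication by $\theta_h(t,X)$. This operator
is bounded uniformly in $t$ and commutes with $\Phi(h_t)$. It is the same for
all the $H^{(\ell)}$.

\subsection{Field equation and a priori bounds}

\begin{lemma}\label{field}
Let $h\in\h_0$, and let $F\in C^1(\R)$ with $F$ and $F'$ bounded. Then, in the
weak sense,
\begin{equation}\label{eq:field}
F(\Phi_t)-F(\Phi_s)=\int_s^te^{irH}\,\theta_h(r)\,F'(\Phi(h_r))\,e^{-irH}dr .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $H$ is of type (a), and let $\varphi,\psi\in D(H)$. Since
$e^{i\Phi(h_t)}=e^{-itH_{\rm free}}e^{i\Phi(h)}e^{itH_{\rm free}}$, we may
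differentiate and use \eqref{weyl}:
\begin{align*}
\frac{d}{dt}(\varphi_t,e^{i\Phi(h_t)}\psi_t)
&=i\la(\Phi(v_X)\varphi_t,e^{i\Phi(h_t)}\psi_t)
-i\la(\varphi_t,e^{i\Phi(h_t)}\Phi(v_X)\psi_t)\\
&=i(\varphi_t,\theta_h(t)e^{i\Phi(h_t)}\psi_t).
\end{align*}
Replacing $h$ by $\sigma h$ with $\sigma\in\R$, we obtain \eqref{eq:field} for
$F(y)=e^{i\sigma y}$. This identity involves only bounded operators. It passes
to the limit in (A), because $e^{-irH^{(\ell)}}\to e^{-irH}$ strongly. Fourier
inversion extends it to $F\in C_0^\infty$. For general $F$, choose functions in
$C_0^\infty$ which converge to $F$ pointwise and boundedly, together with
their first derivatives, and use dominated convergence.
\end{proof}

\begin{lemma}\label{energy}
We have $\dG(\om_0)\le2H+C$. Consequently, if $h\in\h_0$ and $\psi$ has bounded
energy, then $\|a(h_t)\psi_t\|$ and $\|\Phi_t\psi\|$ are bounded in $t$.
\end{lemma}

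\begin{proof}
Factorize Fock space according to $|k|>k_0$ and $|k|\le k_0$, and write
\[
H^{(\ell)}=H^{(\ell)}_>+\dG(\om_0)+\la\Phi(\one_{\{|k|\le k_0\}}v_X),
\]
where $H_>^{(\ell)}$ acts trivially on the modes $|k|\le k_0$. Testing
$H^{(\ell)}\ge0$ on vectors which are the vacuum in these modes shows that
$H_>^{(\ell)}\ge0$. By \eqref{square}, $H^{(\ell)}+C\ge1+\frac12\dG(\om_0)$ with
$C$ independent of $\ell$. This is equivalent to
$(H^{(\ell)}+C)^{-1}\le(1+\frac12\dG(\om_0))^{-1}$, which passes to the limit.
The last assertion follows from \eqref{abound}.
\end{proof}

\begin{lemma}\label{ballistic}
Let $\psi$ be normalized and of bounded energy. There are $c,t_0>0$ such that
$\|\one_{\{|X|>ct\}}\psi_t\|^2\le1/4$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
Let $f(X)$ be real, radial, smooth and bounded, with bounded gradient. Let $q$
be the form of $H^{(\ell)}$, and put $J(\varphi)=\Im(\varphi\nabla f,\nabla\varphi)$.
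For all $\sigma\in\R$,
\[
0\le q(e^{i\sigma f}\varphi)
=q(\varphi)+\sigma J(\varphi)+\tfrac12\sigma^2\|\varphi\nabla f\|^2 .
\]
Hence $J(\varphi)^2\le2\|\nabla f\|_\infty^2\|\varphi\|^2q(\varphi)$. If
$\varphi\in D(H^{(\ell)})$ evolves under $H^{(\ell)}$, then
$\frac d{dt}(\varphi_t,f\varphi_t)=2\Im q(f\varphi_t,\varphi_t)=J(\varphi_t)$.

Suppose $\psi=\one_{[0,M]}(H)\psi$. Let $0\le\chi\le1$ be continuous, equal to
$1$ on $[0,M]$ and supported in $[-1,M+1]$. Apply the above to
$\varphi=\chi(H^{(\ell)})\psi$, which tends to $\psi$ as $\ell\to\infty$. We get
\[
(\psi_t,f\psi_t)\le(\psi,f\psi)+t\,\|\nabla f\|_\infty\sqrt{2M+2}.
\]
For given $t$, choose $0\le f\le1$ with $f=0$ for $|X|\le ct/2$, $f=1$ for
$|X|\ge ct$, and $|\nabla f|\le3/(ct)$. The second term is at most $1/8$ if $c$
is large. The first term tends to $0$ as $t\to\infty$.
\end{proof}

\subsection{Monotone fields}

\textbf{Definition.} We call $h\in\h_0$ \emph{monotone} if $\theta_h(t,X)\ge0$
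for all $t\ge0$ and all $X$. For such $h$ we set
\[
I_h(\psi)=\int_0^\infty\|B(t)\psi\|^2dt,\qquad
B(t)=\theta_h(t)^{1/2}\big(1+\Phi(h_t)^2\big)^{-1/2}e^{-itH}.
\]

\begin{prop}\label{mono}
Let $h$ be monotone and $\psi\in\cH$.
\begin{enumerate}
\item[(i)] $\displaystyle I_h(\psi)=\lim_{t\to\infty}(\psi,\arctan(\Phi_t)\psi)
-(\psi,\arctan(\Phi_0)\psi)\le\pi\|\psi\|^2$.
\item[(ii)] If $G\in C_0^\infty(\R)$ and $C_G=\sup_y(1+y^2)|G'(y)|$, then for
all $t\ge0$
\[
|(\psi,G(\Phi_t)\psi)-(\psi,G(\Phi_0)\psi)|\le C_G\,I_h(\psi).
\]
\item[(iii)] If $\psi$ has bounded energy and $G$ is bounded and continuous,
then $G(\Phi_t)\psi$ converges in norm as $t\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is Lemma \ref{field} with $F=\arctan$. Let $G\in C_0^\infty$ and
$0\le s\le t$. Since $\theta_h(r)$ commutes with $\Phi(h_r)$, the same lemma
gives
\[
|(\varphi,(G(\Phi_t)-G(\Phi_s))\psi)|
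\le C_G\int_s^t\|B(r)\varphi\|\,\|B(r)\psi\|\,dr .
\]
Taking $\varphi=\psi$ and $s=0$ proves (ii). By (i), the right side is at most
\[
C_G\sqrt\pi\,\|\varphi\|\Big(\int_s^\infty\|B(r)\psi\|^2dr\Big)^{1/2}.
\]
Thus $G(\Phi_t)\psi$ is Cauchy, which proves (iii) for $G\in C_0^\infty$. If $G$
is only bounded and continuous, there are $G_1\in C_0^\infty$ making
$\sup_y|G(y)-G_1(y)|(1+y^2)^{-1/2}$ arbitrarily small. Since $\|\Phi_t\psi\|$ is
bounded by Lemma \ref{energy}, $\sup_t\|(G-G_1)(\Phi_t)\psi\|$ is then
arbitrarily small too.
\end{proof}

We now construct arbitrarily soft monotone functions whose effect on the
field does not tend to zero.

\begin{lemma}\label{test}
There are monotone functions $h^b\in\h_0$, $0<b\le k_0$, such that
\begin{enumerate}
\item[(i)] $h^b=0$ for $|k|>b$, and $\sup_b\|h^b\|<\infty$;
\item[(ii)] for each $c>0$ there is a $c_0>0$, independent of $b$, with
\[
\int_{1/b}^\infty\ \inf_{|X|\le ct}\theta_{h^b}(t,X)\,dt\ge c_0 .
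\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a strictly positive Schwartz function $f_0$ on $\R^3$ such that $\hat f_0$
is supported in the unit ball. One may take $f_0=|\phi|^2*e^{-|x|^2}$ with
$0\ne\hat\phi\in C_0^\infty(\{|k|<1/2\})$. By (IR) there is an $a\in(0,b)$ with
$\int_a^b\eta(\eps)^2d\eps/\eps=1$. Put
\[
f(x)=\int_a^b\eps^2f_0(\eps x)\,\eta(\eps)^2\frac{d\eps}\eps,\qquad
h^b(k)=\frac{\hat f(k)}{(2\pi)^3\la\,\overline{\rho(k)}\,\om(k)^{1/2}}
\quad\text{for }|k|\le b,
\]
and $h^b=0$ for $|k|>b$, where $\hat f$ vanishes.

Let $|k|\le b$ and $m=\max(a,|k|)$. For $\eps\ge m$ we have
$\eta(\eps)^2\le\eta(m)^2(\eps/m)^{1/2}$, so
\[
|\hat f(k)|\le C\int_m^b\eta(\eps)^2\eps^{-2}d\eps\le C\eta(m)^2/m .
\]
For $s\le a$ we have $\eta(s)^{-2}\le\eta(a)^{-2}(a/s)^{1/2}$. In polar
coordinates we therefore find
\[
\|h^b\|^2\le C\int_a^b\eta(s)^2\frac{ds}s
+C\frac{\eta(a)^4}{a^2}\int_0^a\frac{s\,ds}{\eta(s)^2}
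\le C\big(1+\eta(a)^2\big).
\]
Also $\om^{-1/2}h^b\in\h$, because $\int_0^b\eta(s)^{-2}ds<\infty$. This proves
(i).

Since $f$ is real, the definition of $\theta$ and Kirchhoff's formula give
\[
\theta_{h^b}(t,X)=\sum_{j=1}^N\Big(\frac{\sin t|D|}{|D|}f\Big)(x_j)
=\sum_{j=1}^N\int_a^b\eps\,u(\eps t,\eps x_j)\,\eta(\eps)^2\frac{d\eps}\eps,
\]
where $D=-i\nabla$ and
\[
u(t,x)=\frac t{4\pi}\int_{S^2}f_0(x+t\sigma)\,d\sigma .
\]
The function $u$ is continuous, and strictly positive for $t>0$. Hence $h^b$
is monotone. Let $c_0>0$ be the minimum of $u$ on $\{1\le t\le2,\ |x|\le2c\}$.
For $|X|\le ct$ we have
\[
\theta_{h^b}(t,X)\ge c_0\int_a^b\eps\,\one_{[1,2]}(\eps t)\,
\eta(\eps)^2\frac{d\eps}\eps .
\]
Integration over $t\ge1/b$ gives (ii).
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s:1}

Let $\cH_{\rm s}$ be the space of vectors whose spectral measure for $H$ is
singular with respect to Lebesgue measure. It contains all eigenvectors. We
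first show that its elements are vacua for the monotone asymptotic fields.

\begin{prop}\label{vacuum}
Let $\psi\in\cH_{\rm s}$ be normalized and of bounded energy, and let $h$ be
monotone. Then $(\psi,G(\Phi_t)\psi)\to\int G\,d\gamma_h$ as $t\to\infty$, for
every bounded continuous $G$.
\end{prop}

\begin{proof}
Let $\psi=\one_{[0,M]}(H)\psi$ and put $\alpha_t=e^{itH}a(h_t)\psi_t$. These
vectors are bounded in $t$ by Lemma \ref{energy}. We claim that
\begin{equation}\label{cesaro}
\lim_{T\to\infty}\frac1T\int_0^T(\varphi,\alpha_t)\,dt=0
\qquad\text{for all }\varphi\in\cH .
\end{equation}
By Lemma \ref{energy}, the formula
$(\mathcal D\xi)(k)=\om_0(k)^{1/2}a(k)\one_{[0,M]}(H)\xi$ defines a bounded
operator $\mathcal D:\cH\to\h\otimes\cH$. With
$\mathcal L=\om\otimes\one+\one\otimes H$ we have
\[
(\varphi,\alpha_t)=\big(\om^{-1/2}h\otimes\varphi,\
e^{it\mathcal L}\,\mathcal D\,e^{-itH}\psi\big).
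\]
The spectrum of $\mathcal L$ is purely absolutely continuous. Indeed, the
spectral measure of a product vector is the convolution of an absolutely
continuous measure with a finite measure, and product vectors are total. Thus
\eqref{cesaro} follows from Lemma \ref{average}.

Now let
\[
g_t(\sigma)=(\psi,e^{i\sigma\Phi_t}\psi)=(\psi_t,e^{i\sigma\Phi(h_t)}\psi_t).
\]
Differentiate in $\sigma$, split $\Phi(h_t)$ into its creation and annihilation
parts, and use \eqref{weyl}. This gives
\[
g_t'(\sigma)=-\tfrac12\sigma\|h\|^2g_t(\sigma)+\tfrac i{\sqrt2}\,r_t(\sigma),
\qquad
r_t(\sigma)=(\alpha_t,e^{i\sigma\Phi_t}\psi)+(e^{-i\sigma\Phi_t}\psi,\alpha_t).
\]
Since $g_t(0)=1$, we obtain
\begin{equation}\label{ode}
e^{\sigma^2\|h\|^2/4}g_t(\sigma)-1
=\frac i{\sqrt2}\int_0^\sigma e^{s^2\|h\|^2/4}\,r_t(s)\,ds .
\end{equation}
The function $r_t(s)$ is bounded in $(t,s)$. For fixed $s$, the vectors
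$e^{\pm is\Phi_t}\psi$ converge in norm by Proposition \ref{mono}(iii). Together
with \eqref{cesaro}, this shows that the time average of $r_t(s)$ tends to $0$.
By dominated convergence, so does the time average of \eqref{ode}. But
$g_t(\sigma)$ has a limit, again by Proposition \ref{mono}(iii). This limit must
be $e^{-\sigma^2\|h\|^2/4}$, the characteristic function of $\gamma_h$.
L\'evy's continuity theorem concludes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
Suppose $\cH_{\rm s}\ne\{0\}$. Then $\cH_{\rm s}$ contains a normalized vector
$\psi$ of bounded energy. Let $h=h^b$ be as in Lemma \ref{test}. We estimate
$I_{h^b}(\psi)$ as $b\to0$ in two ways.

Let $P_b$ be the projection onto the vectors with no boson of momentum
$|k|\le b$. Because we are in the Fock representation, $P_b\to\one$ strongly.
Since $h^b$ is supported in $\{|k|\le b\}$, we have
$P_bG(\Phi(h^b))P_b=(\int G\,d\gamma_{h^b})P_b$. Hence, for each bounded
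continuous $G$,
\begin{equation}\label{timezero}
(\psi,G(\Phi(h^b))\psi)-\int G\,d\gamma_{h^b}\to0\qquad\text{as }b\to0 .
\end{equation}
Take $G=\arctan$. Propositions \ref{mono}(i) and \ref{vacuum} then give
\begin{equation}\label{small}
I_{h^b}(\psi)=\int\arctan\,d\gamma_{h^b}-(\psi,\arctan(\Phi(h^b))\psi)\to0 .
\end{equation}

Next, the variances of the $\gamma_{h^b}$ are bounded. We can therefore fix
$A>0$ and $G\in C_0^\infty((-A,A))$ with $0\le G\le1$ and
$\int G\,d\gamma_{h^b}\ge7/8$ for all $b$. By \eqref{timezero}, \eqref{small} and
Proposition \ref{mono}(ii), for all small $b$,
\[
\|\one_{[-A,A]}(\Phi(h^b_t))\psi_t\|^2\ge(\psi,G(\Phi_t)\psi)\ge3/4
\qquad\text{for all }t\ge0 .
\]
Let $c,t_0$ be as in Lemma \ref{ballistic}. The projections
$\one_{\{|X|\le ct\}}$ and $\one_{[-A,A]}(\Phi(h^b_t))$ commute, so for $t\ge t_0$
their product has expectation at least $1/2$ in $\psi_t$. Hence, for $b$ small
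and $b\le1/t_0$,
\[
I_{h^b}(\psi)\ge\frac1{2(1+A^2)}\int_{1/b}^\infty
\inf_{|X|\le ct}\theta_{h^b}(t,X)\,dt\ge\frac{c_0}{2(1+A^2)} .
\]
This contradicts \eqref{small}. Thus $\cH_{\rm s}=\{0\}$. \qed

\section{Proof of Theorem \ref{thm2}}\label{s:2}

We assume the hypotheses of Theorem \ref{thm2}. The trial state depends on a
large parameter $R$, the distance between two clusters. The localization radius
$L$ and an infrared cutoff $\mu$ are chosen as
\begin{equation}\label{scales}
L=R^{3/5},\quad \mu=R^{-4/5},\qquad\text{so that}\qquad
L^{-2}=L^2\mu^3=R^{-6/5},\quad \mu R=R^{1/5}.
\end{equation}
No constant below depends on $R$ or on the configuration $Y$.

\subsection{Removal of the soft modes}
Consider $n\le N$ particles with Dirichlet conditions on $\Omega_Y$, with or
without the potential $V$. Let $K$ be their Schr\"odinger operator, and let
$E(Y)$ be the corresponding energy $E_n(Y)$ or $E_n^0(Y)$. Fix a smooth function
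$0\le\chi\le1$ with $\chi=0$ for $|k|\le1$ and $\chi=1$ for $|k|\ge2$. Define
\[
\tilde H(Y)=K+W_Y+\dG(\om)+\la\Phi(F_X),\qquad
F_X(k)=\chi(k/\mu)\big(v_X(k)-v_Y(k)\big),
\]
and let $\tilde E(Y)=\inf\sigma(\tilde H(Y))$. Note that the cutoff acts on
$v_X-v_Y$ only; the potential $W_Y$ is kept in full.

\begin{lemma}\label{soft}
$|E(Y)-\tilde E(Y)|\le CL^2\mu^3$.
\end{lemma}

\begin{proof}
Let $\one_<$ and $\one_>$ be the indicator functions of $\{|k|\le2\mu\}$ and of
its complement. For $X\in\Omega_Y$ we have
$|v_X(k)-v_Y(k)|\le nL|k|^{1/2}|\rho(k)|$, whence
\begin{equation}\label{dipole}
\|\om^{-1/2}\one_<(v_X-v_Y)\|^2\le CL^2\mu^3 .
\end{equation}
Let $e$ be the bottom of the spectrum of
\[
H_>=K+W_Y+\dG(\om\one_>)+\la\Phi(\one_>(v_X-v_Y)).
\]
If $g_X$ is supported in $\{|k|\le2\mu\}$, then
\begin{equation}\label{sandwich}
e-\tfrac{\la^2}2\sup_{X\in\Omega_Y}\|\om^{-1/2}g_X\|^2
\le\inf\sigma\big(H_>+\dG(\om\one_<)+\la\Phi(g_X)\big)\le e .
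\end{equation}
The lower bound is \eqref{square}. The upper bound follows by testing with the
vacuum in the modes $|k|\le2\mu$. Taking $g_X=\one_<F_X$ and using
\eqref{dipole}, we get $e-CL^2\mu^3\le\tilde E(Y)\le e$.

Next let $0<\nu<\mu$. Apply the shift \eqref{shift} with
$g=\la\om^{-1}v_Y\one_{\{|k|>\nu\}}$ to the Nelson Hamiltonian on $\Omega_Y$. Up
to a potential which is $O(\nu)$ uniformly in $X$, the result is the operator
in \eqref{sandwich} with $g_X=\one_<(v_X-v_Y\one_{\{|k|>\nu\}})$. By
\eqref{dipole}, $\|\om^{-1/2}g_X\|^2\le CL^2\mu^3+C\nu$. Letting $\nu\to0$ gives
$e-CL^2\mu^3\le E(Y)\le e$.
\end{proof}

\subsection{Localization of the remaining bosons}
The operator $K+W_Y$ on $\Omega_Y$ is semibounded and has compact resolvent. The
coupling $k\mapsto F_X(k)$ is a smooth function with values in the bounded
operators, and it has compact support in $\R^3\setminus\{0\}$. Under these
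conditions $\tilde H(Y)$ has a normalized ground state $\psi$, by G\'erard's
theorem \cite{Ge}. The pull-through formula reads
\begin{equation}\label{pull}
a(k)\psi=-\tfrac\la{\sqrt2}\big(\tilde H(Y)-\tilde E(Y)+\om(k)\big)^{-1}F_X(k)\psi .
\end{equation}
As in \cite{GLL}, we obtain spatial decay of the bosons by differentiating this
formula in $k$. For a vector-valued function $B(k)$, write
$\check B(z)=(2\pi)^{-3/2}\int e^{ik\cdot z}B(k)\,dk$. Let $d(z)=\min_j|z-y_j|$.

\begin{lemma}\label{cloud}
Let $B(k)$ be any of $a(k)\psi$, $\om(k)a(k)\psi$ and $F_X(k)\psi$. Then
\[
\|B\|_{L^2}=O(R^2),\qquad
\|\one_{\{d\ge R/4\}}\check B\|_{L^2}=O(R^{-\infty}).
\]
\end{lemma}

\begin{proof}
By \eqref{pull}, in each case
\[
B(k)=T(k)\sum_j\big(e^{-ik\cdot x_j}-e^{-ik\cdot y_j}\big)\psi,
\]
where $T$ is a smooth operator-valued function supported in
$\operatorname{supp}\rho\cap\{|k|\ge\mu\}$. The resolvent in \eqref{pull} has
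norm at most $1/\om(k)$, so $\|\partial_k^\beta T(k)\|\le C_\beta\mu^{-2-|\beta|}$
for every multi-index $\beta$. The first bound follows.

If $d(z)\ge R/4$ and $R$ is large, then $|z-x_j|\ge d(z)/2$ for all
$X\in\Omega_Y$ and all $j$. We use the identity
\[
\sum_je^{ik\cdot(z-x_j)}=(-\Delta_k)^p\sum_j|z-x_j|^{-2p}e^{ik\cdot(z-x_j)}
\]
and its analogue with $y_j$ in place of $x_j$, and integrate by parts. This
gives $\|\check B(z)\|\le C_p\mu^{-2}(\mu d(z))^{-2p}$. For $p\ge1$ it follows that
\[
\|\one_{\{d\ge R/4\}}\check B\|_{L^2}^2\le C_p\mu^{-4}R^3(\mu R)^{-4p}.
\]
Since $\mu R=R^{1/5}$ and $p$ is arbitrary, the lemma is proved.
\end{proof}

\subsection{Two distant clusters}
Let $N=n+m$ with $n,m\ge1$. Let $Y'=(y_{n+1},\dots,y_N)$ satisfy $\min_j|y_j|=R$,
and put $Y=(0,\dots,0,Y')\in\R^{3N}$. We write $\tilde E_N(Y)$ and $\tilde E_n(0)$
for the energies of the operators $\tilde H$ with the potential $V$, and
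$\tilde E_m^0(Y')$ for the one without it.

\begin{prop}\label{glue}
If $\delta:=Z-n(1-\kappa)>0$, then, as $R\to\infty$,
\[
\tilde E_N(Y)\le\tilde E_n(0)+\tilde E^0_m(Y')-\frac{\delta-o(1)}R .
\]
\end{prop}

\begin{proof}
On $\Omega_0\times\Omega_{Y'}\subset\Omega_Y$ the coupling function splits as
$F_X=F^{(1)}+F^{(2)}$, the sum of the coupling functions of the two clusters.
Moreover
\[
K_N+W_Y=(K_n+W_0)+(K_m^0+W_{Y'})+\mathcal I(X),
\]
where $K_m^0$ is $K_m$ with $V$ removed, and
\[
\mathcal I(X)=\sum_{j>n}\Big(V(x_j)+\sum_{i\le n}
\big[U(x_i-x_j)-\la^2\big(w(x_i-y_j)+w(x_j)-w(y_j)\big)\big]\Big).
\]
After relabelling the $x_j$ with $j>n$, we may assume $|x_j-y_j|<L$. Then
$|x_j|$, $|x_i-x_j|$ and $|x_i-y_j|$ are all equal to $|y_j|(1+O(L/R))$. By
\eqref{wasym} and the assumptions on $V$ and $U$,
\begin{equation}\label{attract}
\mathcal I(X)\le\sum_{j>n}\frac{-Z+n(1-\kappa)+o(1)}{|y_j|}
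\le-\frac{\delta-o(1)}R .
\end{equation}

Let $\psi_1,\psi_2$ be normalized ground states of the two cluster operators.
We regard $\Theta=\psi_1\otimes\psi_2$ as a function on
$\Omega_0\times\Omega_{Y'}$ with values in
$\Gamma(\h)\otimes\Gamma(\h)=\Gamma(\h\oplus\h)$. Let $a_1,a_2$ be the annihilation
operators of the two factors, and put $A_i(k)=a_i(k)\Theta$.

We merge the two fields by a partition of unity in Fock space, in the spirit
of \cite{DG1}. Choose real smooth functions $j_1,j_2$ of the boson position
$z$, with gradients bounded uniformly in $R$, such that $j_1^2+j_2^2=1$,
$j_1=1$ for $|z|\le R/4$, and $j_2=1$ for $|z|\ge3R/4$. The map
\[
\mathcal U(h_1,h_2)=(j_1h_1+j_2h_2,\ -j_2h_1+j_1h_2)
\]
is unitary on $\h\oplus\h$. Set $\Psi=\Gamma(\mathcal U)\Theta$. Then
$a_1(\cdot)\Psi=\Gamma(\mathcal U)A$, where $A=j_1A_1+j_2A_2$.

Let $\tilde H(Y)$ act on the particles and on the first Fock factor only. The
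operator $\Gamma(\mathcal U)$ commutes with all particle operators, so
\begin{equation}\label{trial}
(\Psi,\tilde H(Y)\Psi)=(\Theta,(K_N+W_Y)\Theta)+\|\om^{1/2}A\|^2
+\sqrt2\,\la\Re(F_X\Theta,A).
\end{equation}
The last two terms are computed in $L^2(\R^3,dk)$, with vector values.

We apply Lemma \ref{cloud} to each cluster. In position space, and up to
errors $O(R^{-\infty})$, the functions $A_1$, $\om A_1$ and $F^{(1)}\Theta$ are
supported in $\{|z|\le R/4\}$, while $A_2$, $\om A_2$ and $F^{(2)}\Theta$ are
supported in $\{|z|\ge3R/4\}$. All six have norm $O(R^2)$. Consequently
\[
(A_1,\om A_2),\quad(F^{(1)}\Theta,A_2),\quad(F^{(2)}\Theta,A_1)
\]
are $O(R^{-\infty})$, and $r=A-A_1-A_2$ satisfies $\|r\|=O(R^{-\infty})$. Also
\[
\|\om r\|=\|\nabla_z\check r\|\le C\sum_i\big(\|A_i\|+\|\om A_i\|\big)=O(R^2),
\]
so $\|\om^{1/2}r\|^2\le\|r\|\,\|\om r\|=O(R^{-\infty})$. In particular, $\Psi$
lies in the form domain of $\tilde H(Y)$. Inserting these estimates in
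\eqref{trial}, we find
\[
(\Psi,\tilde H(Y)\Psi)=\tilde E_n(0)+\tilde E_m^0(Y')
+(\Theta,\mathcal I\,\Theta)+O(R^{-\infty}).
\]

It remains to impose the Pauli principle. The vector $\Psi$ is antisymmetric
within each cluster. Its antisymmetrization is therefore a multiple of a
signed sum of $\binom Nn$ permuted copies of $\Psi$, and these have disjoint
supports in $X$. The form of $\tilde H(Y)$ is local in $X$ and permutation
invariant, so antisymmetrization does not change the Rayleigh quotient. Hence
$\tilde E_N(Y)\le(\Psi,\tilde H(Y)\Psi)$, and \eqref{attract} completes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2}.}
Condition \eqref{Zcond} and $Z>0$ imply that $Z>n(1-\kappa)$ for all $0\le n<N$.
In particular \eqref{Zcond} holds for every smaller number of particles. By
induction on $N$, we may assume that (B) holds for $n$ particles whenever
$1\le n<N$.

Fix $0\le n<N$ and let $m=N-n$. By Lemma \ref{loc}(i) there is a
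$Y'\in\R^{3m}$ with $E_m^0(Y')\le E_m^0+CL^{-2}$. Under a common translation of
the $y_j$, the quantity $\min_j|y_j|$ varies continuously and takes all
nonnegative values. We may thus assume that $\min_j|y_j|=R$.

If $n=0$, then $\sum_jV(x_j)\le-(Z-o(1))/R$ on $\Omega_{Y'}$. Hence
\[
E_N\le E_N(Y')\le E_N^0+CR^{-6/5}-\frac{Z-o(1)}R .
\]
If $n\ge1$, we apply Lemma \ref{soft} to the whole system and to each cluster.
Together with Proposition \ref{glue}, Lemma \ref{loc}(ii) and \eqref{scales},
this gives
\[
E_N\le E_N(Y)\le E_n+E_m^0+CR^{-6/5}-\frac{Z-n(1-\kappa)-o(1)}R .
\]
In both cases $E_N<E_n+E_m^0$ follows by taking $R$ large. This proves (B). By
Theorem \ref{panati}(ii), $H_N^\ren$ has a ground state. \qed

\appendix
\section{Appendix}

For completeness we prove the following standard fact.

\begin{lemma}\label{average}
Let $H$ and $\mathcal L$ be self-adjoint operators on Hilbert spaces $\cH_1$ and
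$\cH_2$, and let $\mathcal D:\cH_1\to\cH_2$ be bounded. Assume that the spectrum
of $\mathcal L$ is purely absolutely continuous, and that $\psi\in\cH_1$ has
singular spectral measure for $H$. Then $\mathcal D_T\psi\to0$ weakly as
$T\to\infty$, where
\[
\mathcal D_T=\frac1T\int_0^Te^{it\mathcal L}\,\mathcal D\,e^{-itH}dt .
\]
\end{lemma}

\begin{proof}
The operators $\mathcal D_T$ lie in a ball, which is compact in the weak
operator topology. It suffices to show that every cluster point
$\mathcal D_\infty$ as $T\to\infty$ annihilates $\psi$. We have
\[
\|e^{is\mathcal L}\mathcal D_Te^{-isH}-\mathcal D_T\|\le2|s|\,\|\mathcal D\|/T .
\]
Hence $\mathcal D_\infty$ intertwines the two unitary groups, and therefore their
spectral projections. Choose a Borel set $S$ of Lebesgue measure zero with
$\psi=\one_S(H)\psi$. Then
$\mathcal D_\infty\psi=\one_S(\mathcal L)\mathcal D_\infty\psi=0$.
\end{proof}

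\end{document}
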